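# Order of the pion superfluid transition in the NJL model with a Polyakov loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-flavor Nambu–Jona-Lasinio model with a Polyakov loop has been reported to have a tricritical point in the plane of temperature and isospin chemical potential. We determine the order of the mean-field transition analytically. A sharp inequality shows that the quark potential is jointly convex in $M^2+N^2$, $M$ and $e^{3\Phi/4}$, where $M$ and $N$ are the chiral and pion gaps and $\Phi$ is the Polyakov loop. If quarks above the cutoff are omitted, or kept without the gaps, the model with its usual parameters has exactly one local minimum for all $T>0$ and $0<\mu_I\le1$ GeV. There is then no first-order line and no tricritical point. Outside a 0.1% window around the pure-gauge transition temperature, this holds for every coupling, cutoff, quark mass and $\mu_I>0$. No static modulated condensate has a lower potential. Conversely, we prove that giving the gaps to thermal quarks above the cutoff produces a first-order transition.

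PACS numbers: 12.38.Aw; 11.30.Rd; 12.38.Lg

## 1. Introduction

How confinement and quark condensation influence each other is a basic question of nonperturbative QCD. Matter with an isospin chemical potential and no baryon chemical potential is well suited to it. Charged pions condense there [1], and lattice simulations have no sign problem.

The lattice evidence on the order of this transition has changed over time. Early simulations on coarse lattices suggested that the melting of the condensate becomes first order at large $\mu_I$ [2]. Simulations with physical quark masses find a second-order boundary throughout the range they cover [3].

The Polyakov–Nambu–Jona-Lasinio (PNJL) model [4,5] couples the condensates to the Polyakov loop. Zhang and Liu [6] extended it to the pion superfluid and minimized its potential numerically. They found a tricritical point (TCP) at $(T,\mu_I)=(210,300)$ MeV, and one near $(140,400)$ MeV without the loop. They also found that the slope of $\Phi$ peaks at or near the point where the condensate melts.

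Later calculations give a mixed picture. With a logarithmic loop potential, a TCP appears at $(171,401)$ MeV [7]. A renormalized Polyakov–quark–meson model gives a second-order boundary [8]. A recent quark–meson study again finds a first-order line and notes that it may be a mean-field artifact [9]. These phase diagrams were obtained numerically for chosen parameters.

The ultraviolet prescription is known to matter. Omitting the vacuum term can produce a first-order chiral transition [10]. A cutoff in the thermal integrals can remove a critical point [11] and changes the condensates [12]. At $T=0$, the regulator dependence of the isospin potential is now known in closed form [13]. We know of no general result on the order of the thermal transition with a dynamical loop.

The purpose of this paper is to give such a result. Convexity in the squared one-particle Hamiltonian is an established tool for half-filled lattice fermions [14], and we borrow that idea. The main new ingredient is a sharp bound on the feedback between the gaps and the Polyakov loop. We work at mean-field level and at $\mu_B=0$. No numerical solution of the gap equations is used.

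## 2. PNJL potential at nonzero isospin chemical potential

We use the Lagrangian and conventions of Ref. [6]. Let $\mu\equiv\mu_I=(\mu_u-\mu_d)/2>0$. The current mass is $m\ge0$, the pion source is $\lambda\ge0$, and the gaps are $M=m-2G\sigma$ and $N=\lambda-2G\pi$. The quasiparticle energies $E_\pm$ are given by

$$s_\pm=E_\pm^2=(E\pm\mu)^2+N^2,\qquad E=\sqrt{p^2+M^2}.$$

Write $\int_<$ and $\int_>$ for $\int d^3p/(2\pi)^3$ over $p<\Lambda$ and $p>\Lambda$, and put $V=\Lambda^3/6\pi^2$. The thermodynamic potential is

$$\Omega=\mathcal U(\Phi,T)+\frac{(M-m)^2+(N-\lambda)^2}{4G}+2\sum_\pm\int_<f(s_\pm,\Phi)+\Omega_>, \tag{1}$$

$$f(s,\Phi)=-2T\ln\Big[2\cosh\frac{3\sqrt s}{2T}+6\Phi\cosh\frac{\sqrt s}{2T}\Big]. \tag{2}$$

The function $f$ is the sum of the vacuum term $-3\sqrt s$ and the usual thermal logarithm. It is analytic in $s$, also at $s=0$. We minimize over $M\in\mathbb R$, $N\ge0$ and $0\le\Phi=\bar\Phi\le1$. The ordinary NJL model corresponds to fixing $\Phi=1$.

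Three prescriptions are in use for the modes above the cutoff.

* **Uniform cutoff:** $\Omega_>=0$.
* **Free tail:** $\Omega_>=2\sum_\pm\int_>[f(s_\pm,\Phi)+3E_\pm]$, with $(M,N)$ replaced by $(m,\lambda)$. The interaction is switched off above $\Lambda$, but these quarks still couple to the loop and contribute to the pressure [15].
* **Split cutoff:** the same integral, evaluated with the actual gaps. This is the choice of Refs. [6,7].

The polynomial loop potential [5] used in Ref. [6] has

$$u(\Phi)\equiv\mathcal U'/T^4=\beta\Phi-0.75\Phi^2+7.5\Phi^3,\qquad \beta=7.44t^3-2.625t^2+1.95t-6.75, \tag{3}$$

where $t=T_0/T$ and $\mathcal U'=\partial\mathcal U/\partial\Phi$. The logarithmic potential [16] is

$$\mathcal U=-b\left\{\kappa\Phi^2+\ln[(1-\Phi)^3(1+3\Phi)]\right\},\quad b=1.75\,TT_0^3,\quad \kappa=\frac{3.51-2.47t+15.2t^2}{3.5t^3}. \tag{4}$$

Where values are needed we take those of Ref. [6],

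$$G=5.04\ {\rm GeV}^{-2},\qquad \Lambda=651\ {\rm MeV}, \tag{5}$$

so that $V\simeq4.659\times10^6\ {\rm MeV}^3$ and $24GV<564$ MeV.

Define $h(e)=-\partial_ef(e^2,\Phi)$. By (2), $h$ is the mean of a variable $k\in\{\pm1,\pm3\}$ with nonnegative weights proportional to $e^{ke/2T}$, and $2Th'$ is its variance. Hence $h$ is an odd function of $e/T$, and

$$|h|\le3,\qquad 0<h'\le\frac9{2T}. \tag{6}$$

The analysis rests on the following property of a single mode.

**Lemma 1.** *Let $v=e^{3\Phi/4}$. For $s\ge0$ and $0\le\Phi\le1$, the Hessian of $f$ in $(s,v)$ is positive definite, except at $(s,\Phi)=(0,1)$, where it is semidefinite. Convexity fails if $3/4$ is replaced by a smaller positive number.*

*Proof.* Put $z=s/T^2$, $C(z)=2\cosh\sqrt z+2$, $d=3(1-\Phi)$ and $D=C-d\ge1$. Then

$$F\equiv f/2T=-\tfrac12\ln C-\ln D.$$

With $\xi=\sqrt z$ we have $C'=\sinh\xi/\xi$ and $C''=(\xi\cosh\xi-\sinh\xi)/2\xi^3>0$. We first bound $y=C'^2/C''-C$. Direct expansion gives

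$$\begin{aligned}2\xi^3C''\,(y-2-z/4)&=\sinh2\xi-2\xi-(4+\xi^2/4)(\xi\cosh\xi-\sinh\xi)\\&=\sum_{k\ge1}\frac{2\cdot4^k-g_k}{(2k+1)!}\,\xi^{2k+1},\end{aligned}$$

where $g_k=2k^3-k^2+7k$. Since $g_1=8$ and $4g_k-g_{k+1}=6k^3-9k^2+17k-8>0$, no coefficient is negative. With $w=1/C\le1/4$, it follows that

$$y\ge2+z/4\ge2+\tanh^2(\xi/2)=3-4w. \tag{7}$$

Up to a positive rescaling of the second coordinate, the Hessian of $F$ in $(z,v)$ has the entries

$$F_{zz}=C''\Big[\frac y{2C^2}+\frac{y+d}{D^2}\Big],\qquad F_{z\Phi}=\frac{3C'}{D^2},\qquad F_{\Phi\Phi}-\tfrac34F_\Phi=\frac{9(4+D)}{4D^2}.$$

The diagonal entries are positive. Using $C'^2=C''(y+d+D)$, the determinant is $9C''B/4D^3$, where

$$B=y\Big[1+\frac{D(4+D)}{2C^2}\Big]+d-4.$$

Insert (7) and $D(4+D)\ge C(4+C)-d(4+2C)$. This gives

$$B\ge\Big(\frac12-8w^2\Big)+d\,\big[1-w(3+2w-8w^2)\big].$$

The first term is nonnegative and vanishes only at $z=0$. The square bracket is at least $1/8$. Thus $B>0$ unless $z=d=0$.

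At that point $C=D=4$ and $y=2$, so $B=0$. Since $F_\Phi<0$, a smaller exponent makes the determinant negative there. ∎

Now put $R=M^2+N^2$ and use the coordinates $X=(R,M,v)$. They range over the convex set $\mathcal D=\{R\ge M^2,\ 1\le v\le e^{3/4}\}$.

**Lemma 2.** *With the uniform cutoff or the free tail, $\Omega-\mathcal U$ is strictly convex on $\mathcal D$. It is the sum of the convex term $-\lambda N/2G$ and a smooth function with positive definite Hessian.*

*Proof.* We have $s_\pm=p^2+\mu^2+R\pm2\mu E$. The sum $\sum_\pm f(s_\pm,\Phi)$ is even in $E$ and hence smooth in $X$. Its second derivative in the direction $(\delta R,\delta M,\delta v)$ is

$$\sum_\pm{\rm Hess}\,f\Big[\delta R\pm\frac{2\mu M}E\delta M,\ \delta v\Big]+\frac{2\mu p^2}{E^3}\big[f_s(s_+,\Phi)-f_s(s_-,\Phi)\big]\delta M^2. \tag{8}$$

All terms are nonnegative, by Lemma 1 and $s_+>s_-$. For $p>0$ the last term vanishes only if $\delta M=0$. Since $s_+>0$, the remaining terms then vanish only if $\delta R=\delta v=0$.

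The free tail depends on $v$ alone and is convex by Lemma 1. The second term of (1) is an affine function of $(R,M)$ plus $-\lambda\sqrt{R-M^2}/2G$, which is convex. ∎

The quarks act on the loop with the force

$$K=-\partial_\Phi(\Omega-\mathcal U)=12T\sum_\pm\int\frac1{2\cosh(E_\pm/T)+3\Phi-1}>0, \tag{9}$$

where the integral includes the free tail if there is one. Raising $\Phi$ can melt the gaps and so increase $K$. This feedback is the natural candidate for causing a first-order transition. Lemma 2 limits it: with the gaps readjusted at each $\Phi$, the product $e^{-3\Phi/4}K$ always decreases, because partial minimization preserves convexity.

## 3. Results

The uniform cutoff or the free tail is assumed until Sec. 3.4. The central result holds with or without the source $\lambda$.

**Theorem 1.** *For $T>0$ and $\mu>0$, the potential (1) has exactly one local minimum in each of the following cases:*

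*(a) the NJL model, with any $G,\Lambda,m,\lambda$;*

*(b) the polynomial potential (3), with any $G,\Lambda,m,\lambda,T_0$, provided $|T_0/T-1|\ge0.001$;*

*(c) the polynomial potential at every $T$, with the values (5), $190\le T_0\le270$ MeV, $\sqrt{m^2+\lambda^2}\le40$ MeV and $\mu\le1$ GeV;*

*(d) the logarithmic potential (4), with any $G,\Lambda,m,\lambda,T_0$, provided $T\le T_0/1.15$.*

*In cases (b)–(d) the minimum satisfies*

$$\mathcal U''>\tfrac34\,\mathcal U'. \tag{10}$$

*Proof.* A minimum exists, because the quark term falls at most linearly with the gaps. Case (a) is Lemma 2 at fixed $v$.

Condition (10) says that $\mathcal U$ is strictly convex in $v$. It is therefore enough to find an interval $I$ on which (10) holds and which contains the $\Phi$ of every local minimum. Then $\Omega$ is strictly convex on $\mathcal D\cap\{\Phi\in I\}$ and has only one local minimum. Since $\mathcal U'(0)=0<K$, every local minimum has either $\mathcal U'=K>0$ or $\Phi=1$.

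For the polynomial potential,

$$u'-\tfrac34u=\beta\left(1-\tfrac34\Phi\right)+\Phi\left(-1.5+23.0625\,\Phi-5.625\,\Phi^2\right). \tag{11}$$

The last bracket is concave and is positive at $\Phi=1/15$ and $\Phi=1$. So (10) holds on $[1/15,1]$ whenever $\beta\ge0$. There are three ranges of $\beta$.

*Range $\beta\ge0.03$.* On $[0,1/15]$, expression (11) is at least
$$0.95\beta-1.5\Phi+22.6875\Phi^2\ge0.95\beta-0.025>0.$$
Take $I=[0,1]$.

*Range $\beta\le0$.* Write $u=\Phi q$. The function $q$ is convex, with $q(0)\le0$ and $q(1)=\beta+6.75>0$. Thus $I=\{q>0\}$ is an interval containing every local minimum. On it $\Phi q'-2q=0.75\Phi-2\beta>0$, so $u'/u>3/\Phi>3/4$.

The function $\beta(t)$ is increasing, with $\beta(0.999)<0$ and $\beta(1.001)>0.03$. These two ranges therefore prove (b).

*Range $0<\beta<0.03$.* Under the hypotheses of (c), $189<T<271$ MeV. The gap equations, (6) and $|\nabla_{M,N}E_\pm|\le1$ give

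$$\sqrt{(M-m)^2+(N-\lambda)^2}\le24GV. \tag{12}$$

Hence $\sqrt R<604$ MeV. For $p<\Lambda$,
$$E_-^2\le\max(\Lambda,\mu)^2+R<(1170\ {\rm MeV})^2.$$
A local minimum with $\Phi\le1/15$ would therefore have

$$\frac K{T^4}\ge\frac{12\times4.65\times10^6}{271^3\times2\cosh(1170/189)}>0.005,\qquad u\le\beta\Phi<0.002.$$

This contradicts $\mathcal U'=K$. Taking $I=[1/15,1]$ proves (c).

For the logarithmic potential, put $j=(1-\Phi)(1+3\Phi)$. Then

$$\frac{\mathcal U''-\frac34\mathcal U'}{b(1-\frac34\Phi)}=\frac3{(1-\Phi)^2}+\frac9{(1+3\Phi)^2}-\frac{18\Phi^2(1-3\Phi)}{j^2(1-\frac34\Phi)}-2\kappa.$$

The minimum of the sum of the first two terms is $\frac9{16}(1+3^{1/3})^3>8.19$. The third term lowers the total only for $\Phi<1/3$. There $j\ge1+\Phi$, so its denominator is at least 1, while its numerator is at most $8/27$. Thus (10) holds on $[0,1)$ if $\kappa\le3.94$. Finally, $\kappa(t)$ is decreasing and $\kappa(1.15)<3.91$. ∎

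### 3.1 For $\lambda=0$

Without a source, $N$ is the order parameter of the pion superfluid. Uniqueness implies that the minimum $X$ depends continuously on $\theta=(T,\mu)$. There is consequently no latent heat, no jump in $M$, $N$ or $\Phi$, and no metastable homogeneous state. A stronger estimate also excludes an isolated tricritical point.

By Lemma 2 and (10), the Hessian near the minimum is bounded below by some $c>0$, locally uniformly in $\theta$. For nearby $X'\in\mathcal D$,

$$\Omega(X',\theta)-\Omega(X,\theta)\ge\tfrac c2|X'-X|^2. \tag{13}$$

Let $X'$ be the minimum at $\theta'$, and add to (13) the same inequality with the two points exchanged. If $L$ bounds the mixed derivatives $\partial_X\partial_\theta\Omega$, the result is

$$c|X'-X|^2\le L\,|\theta'-\theta|\,|X'-X|.$$

Moreover, $N^2=R-M^2$ is a smooth function of $X$. At a point of the phase boundary, (13) thus gives $\Omega-\Omega_{\min}\ge c'N^4$ with $c'>0$, however $M$ and $\Phi$ are readjusted. We have proved the following.

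**Theorem 2.** *In the cases of Theorem 1, $N^2$, $M$ and $\Phi$ are locally Lipschitz functions of $(T,\mu)$. The effective quartic Landau coefficient is strictly positive along the superfluid boundary. There is neither a first-order transition nor a tricritical point.*

In particular, $\partial\Phi/\partial T$ and $\partial\Phi/\partial\mu$ never diverge. The loop still responds to the transition, as expected for a field coupled to an order parameter [17]. In the chiral limit the sign of this response can be fixed.

Take $m=0$ and the potential (3), in case (b) or (c). Uniqueness and the symmetry $M\to-M$ give $M=0$. Put $x=N^2$ and consider a boundary point $T_c$ with $\Phi\le0.96$. Equations (6) and (9) give $\Omega_{xT}>0$ and $\Omega_{x\Phi}>0$. At fixed fields $K/T$ increases with $T$, while

$$\partial_T(\mathcal U'/T)=T^2\Phi\left[-2.625t^2+3.9t-20.25-2.25\Phi+22.5\Phi^2\right]<0.$$

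Hence $\Omega_{\Phi T}<0$ at the solution. Differentiating $\Omega_x=\Omega_\Phi=0$ on the superfluid branch, and $\Omega_\Phi=0$ on the normal branch, gives

$$\frac{dx}{dT}=-\frac{\Omega_{\Phi\Phi}\Omega_{xT}-\Omega_{x\Phi}\Omega_{\Phi T}}{\Omega_{xx}\Omega_{\Phi\Phi}-\Omega_{x\Phi}^2}<0,\qquad \frac{d\Phi}{dT}\Big|_{T_c^-}-\frac{d\Phi}{dT}\Big|_{T_c^+}=-\frac{\Omega_{x\Phi}}{\Omega_{\Phi\Phi}}\frac{dx}{dT}>0. \tag{14}$$

The denominators are positive because the Hessian is positive definite. Thus $N\propto(T_c-T)^{1/2}$, and the slope of $\Phi$ drops by a finite amount exactly at $T_c$. Whenever this slope is still rising just below $T_c$, it has a local peak there. Such a peak is induced by the superfluid transition and is not independent evidence of deconfinement.

### 3.2 For $\lambda\neq0$

For $\lambda>0$ the minimum has $N>0$, since $\partial_N\Omega=-\lambda/2G$ at $N=0$. In the cases of Theorem 1 its Hessian is positive definite. By the implicit function theorem, the solution is smooth in $(T,\mu,\lambda)$ wherever $\Phi<1$. An arbitrarily small source therefore turns the transition into a crossover.

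The limit $\lambda\to0$ is also controlled. Apply (13) to the minima at a small $\lambda$ and at $\lambda=0$, and add the two inequalities. This gives $c|X_\lambda-X_0|^2\le\lambda(N_\lambda-N_0)/2G$. Since $|N_\lambda^2-N_0^2|\le{\rm const}\,|X_\lambda-X_0|$,

$$0\le(N_\lambda-N_0)(N_\lambda+N_0)^2\le{\rm const}\cdot\lambda. \tag{15}$$

The shift of $N$ is thus $O(\lambda)$ inside the superfluid and $O(\lambda^{1/3})$ on its boundary. The tricritical law $N\propto\lambda^{1/5}$ cannot occur.

### 3.3 For modulated condensates

Keep $\Phi$ constant, but allow arbitrary bounded static meson fields $\phi_a(\mathbf r)$, $a=0,\dots,3$, in a periodic box of volume $\mathcal V$. Momentum integrals become sums. Let $\Gamma_0=\gamma_0$ and $\Gamma_i=i\gamma_0\gamma_5\tau_i$, and let $P$ project onto $p<\Lambda$. Up to terms that depend only on $\Phi$,

$$\Omega[\phi]=\frac{\langle|\phi|^2\rangle}{4G}+\frac{{\rm Tr}\,f(H^2,\Phi)}{2\mathcal V},\qquad H=P\big(\boldsymbol\alpha\cdot\mathbf p+m\Gamma_0+\lambda\Gamma_1-\mu\tau_3+\phi\cdot\Gamma\big)P.$$

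The brackets denote a spatial average. The trace runs over Dirac and flavor indices and momenta below $\Lambda$. Constant fields $\phi=(M-m,N-\lambda,0,0)$ reproduce (1).

**Theorem 3.** *For all parameters and every $\Phi\in[0,1]$, the minimum $\phi_*$ over constant $(M,N)$ is a global minimum of $\Omega[\phi]$.*

*Proof.* Put $\chi=(\phi-\phi_*)\cdot\Gamma$, so that $\chi^2=|\phi-\phi_*|^2$. Klein's inequality states that ${\rm Tr}[g(A)-g(A_0)-g'(A_0)(A-A_0)]\ge0$ for convex $g$ and Hermitian $A,A_0$. It gives

$${\rm Tr}\,[f(H^2)-f(H_*^2)]\ge{\rm Tr}\,f_s(H_*^2)\big[\{H_*,P\chi P\}+(P\chi P)^2\big].$$

The linear term involves only $\langle\phi-\phi_*\rangle$. In the directions $a=0,1$ it cancels the linear part of the first term of $\Omega$, by the gap equations. In the directions $a=2,3$ it vanishes. Indeed, $\{H_*,\Gamma_2\}=0$ and $\{H_*,\Gamma_3\}=-2i\mu\gamma_0\gamma_5$, while $f_s(H_*^2)$ is a combination of $1$ and $\tau_3(\boldsymbol\alpha\cdot\mathbf p+\gamma_0M)$.

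For the quadratic term use $(P\chi P)^2\le P\chi^2P$ and $f_s<0$. We obtain

$$\Omega[\phi]-\Omega[\phi_*]\ge\nu\,\langle|\phi-\phi_*|^2\rangle,\qquad \nu=\frac1{4G}+2\sum_\pm\int_<f_s(s_\pm,\Phi). \tag{16}$$

For $\lambda>0$ the gap equation gives $\nu=\lambda/4GN>0$. For $\lambda=0$ we have $\nu=\partial\Omega/\partial N^2$, which is nonnegative at a minimum. ∎

### 3.4 Comparison with earlier model and lattice results

The entire PNJL phase diagram of Ref. [6] at $\mu>0$ lies in the parameter range of case (c), and its NJL diagram in that of case (a). The TCP of the four-quark model in Ref. [7] has $T=171$ MeV and $T_0=212$ MeV, which is in the range of case (d). The potentials of these papers differ from the free-tail potential in one respect only: thermal quarks above $\Lambda$ are given the gaps. All three tricritical points are therefore caused by that choice.

The mechanism resembles that of the omitted vacuum term [10]. With the split cutoff and $\lambda=0$,

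$$\frac{\partial\Omega}{\partial N^2}=\frac1{4G}-\sum_\pm\int_<\frac{h(E_\pm)}{E_\pm}+\sum_\pm\int_>\frac{3-h(E_\pm)}{E_\pm}. \tag{17}$$

Below the cutoff, the vacuum and thermal singularities at $E_-=0$ cancel. Above it, the thermal singularity has no vacuum partner. This is enough to force a discontinuity.

**Theorem 4.** *Take the split cutoff, the values (5), $m=5.5$ MeV, $\lambda=0$, and either the potential (3) or $\Phi\equiv1$. For each $\mu$ between $655$ and $750$ MeV, there is a temperature at which a normal and a superfluid global minimum coexist.*

*Proof.* Put $E_\Lambda=\sqrt{\Lambda^2+M^2}$. For bounded $T$ the tail is bounded uniformly in the fields, so the global minima stay in a compact set.

*(i) Every normal minimum has $\mu>E_\Lambda$.* Suppose $\mu\le E_\Lambda$, so that $M\ne0$. The equation $\partial_M\Omega=0$ reads

$$1-\frac mM=4G\sum_\pm\Big[\int_<\frac{h(E\pm\mu)}E-\int_>\frac{3-h(E\pm\mu)}E\Big]\le12G\int_<\frac{1+\Theta(E-\mu)}E .$$

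The right side is at most $24GV/|M|$. Hence $|M|<570$ MeV and $E_\Lambda<866$ MeV.

Next, $p/E\le\Lambda/E_\Lambda$, and $E>\mu$ requires $p^2>\Lambda^2-M^2$. So the right side is also at most $3G\Lambda E_\Lambda/\pi^2<0.87$. It follows that $|M|<43$ MeV and $E_\Lambda<653$ MeV, a contradiction.

*(ii) Superfluid minima cannot tend to $N=0$ at a positive temperature.* The limit would be a normal minimum. By (i), its Fermi surface would lie above the cutoff. Since $h(0)=0$, Fatou's lemma makes the last term of (17) diverge along the sequence. The other terms stay bounded by (6). This contradicts $\partial\Omega/\partial N^2=0$.

*(iii) All minima are normal at high temperature.* By (6), expression (17) is positive for $T>36GV$.

*(iv) All global minima are superfluid at low temperature.* As $T\to0$, $\Omega$ converges uniformly to its vacuum part, so it suffices to exclude a normal minimum at $T=0$. Such a minimum has $|M|<570$ MeV, as in (12), and requires
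$$3\int_<|E-\mu|^{-1}\le1/4G<0.050\ {\rm GeV}^2.$$
If $\mu\le E_\Lambda$, the integral diverges. Otherwise $0<\mu-E\le\mu-p$, and Jensen's inequality bounds the left side below by $3V/(\mu-3\Lambda/4)>0.053\ {\rm GeV}^2$.

The temperatures admitting a normal global minimum form a closed subset of $(0,\infty)$. By (ii), so do those admitting a superfluid one. Both sets are nonempty and together they cover $(0,\infty)$, so they intersect. ∎

This range of $\mu$ lies just above the cutoff and has no physical significance. The theorem shows that, at identical parameters, the treatment of the tail alone changes the order of the transition. It does not locate the end of the first-order line, for which the numerical values of Refs. [6,7] remain the available information.

With either of the other two prescriptions, the order of the transition agrees with the lattice result at physical masses [3]. A first-order transition in QCD at larger $\mu_I$, as suggested in Ref. [2], is not excluded by our theorems. The PNJL tricritical point, however, gives no regulator-independent support for it.

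## 4. Conclusion and outlook

When the gaps are restricted to modes below the cutoff, the quark potential of the PNJL model at $\mu_B=0$ is strictly convex in $(M^2+N^2,\,M,\,e^{3\Phi/4})$. The exponent $3/4$ is optimal for a single mode. The feedback through the Polyakov loop is then too weak to make pion condensation discontinuous, in all the cases of Theorem 1. The minimum is unique, the transition is second order, and no static modulation of the condensates lowers the potential. The tricritical points reported earlier for this model arise from giving the gaps to thermal quarks above the cutoff.

Outside the window of case (c), the proof of Theorem 1 uses only convexity and growth of the tree-level term. It therefore also applies to a quark–meson model with a finite cutoff and tree potential $c_1R+c_2R^2-c_3M-c_4\mu^2N^2$, with $c_2>0$ and $c_4\ge0$, because $-N^2=M^2-R$ is convex.

The theorems do not cover Pauli–Villars regulators or schemes that remove the cutoff by subtraction, since these add terms that need not be convex. The same holds for eight-quark and three-flavor determinant interactions. In those cases the nonconvex terms would have to be compared with the positive form (8). Mesonic fluctuations and nonzero baryon chemical potential also remain open.
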